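# The Complexity of Algebraic Equivalence of Linear Structural Equation Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two linear structural equation models are algebraically equivalent when the same polynomial equations hold on their covariance matrices. Efficient tests are known only for special graphs. We show, without unproven hypotheses, that the general problem lies in AM ∩ coAM. It is therefore not NP-hard unless the polynomial hierarchy collapses. It is also at least as hard as graph isomorphism and tensor isomorphism, even for acyclic graphs that differ in one endpoint of one edge. The upper bound applies to all varieties with efficiently computable parameterizations of polynomially bounded degree. It rests on a geometric theorem: over a large prime field, almost every point of such a variety lies on a curve of low degree that contains many values of the parameterization.

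## 1 INTRODUCTION

A linear structural equation model (SEM) is specified by a mixed graph. Directed edges stand for direct effects, and bidirected edges for correlated noise. The graph restricts the covariance matrix of the variables, and causal discovery tries to recover the graph from these restrictions. Different graphs can impose the same restrictions, so we need to know when this happens.

Van Ommen and Mooij (2017) call two graphs *algebraically equivalent* if they impose the same polynomial equations. They gave a sufficient condition for equivalence and determined the classes of acyclic graphs on four nodes. Nowzohour et al. (2017) found necessary conditions and sufficient conditions for equality of acyclic models without *bows*, that is, without pairs of nodes joined by both kinds of edge. For such graphs, van Ommen (2024) decides algebraic equivalence in randomized polynomial time. Asiaee et al. (2026) show that sparsest representations generically recover the algebraic equivalence class of a bow-free generating graph.

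For arbitrary graphs, the status of the problem has been unclear. A simple graphical criterion might exist, as it does for directed acyclic graphs. At the other extreme, the problem might be as hard as solving polynomial equations. We prove two results that place it in between.

* Equivalence and inequivalence both have interactive proofs with a constant number of rounds. So the problem is neither NP-hard nor coNP-hard, unless the polynomial hierarchy collapses.
* A complete criterion checkable in polynomial time would give polynomial-time algorithms for graph isomorphism and tensor isomorphism.

In contrast, it is NP-hard to decide whether the equations imposed by one graph are among those imposed by another.

The obstacle to the first result is visible in an example of van Ommen and Mooij. Let a node $a$ have a bow to each of $b,c,d$. This graph imposes no equation, but it does impose an inequality, because
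$$-\sigma_{aa}\,\sigma_{bc\cdot a}\,\sigma_{bd\cdot a}\,\sigma_{cd\cdot a}$$
is the square of a rational function of the parameters. Over a finite field, the same identity means that only about half of all symmetric matrices are attained. For $n$ disjoint copies of the graph, the attained fraction of the solutions of its equations is about $2^{-n}$. The attained sets of two equivalent graphs can thus be very different. We overcome this by certifying points that the parameterization does not attain.

### 1.1 RELATIONS TO OTHER RESULTS AND METHODS

Under the generalized Riemann hypothesis, equivalence is in AM by the results of Koiran (1996) and Ait El Manssour et al. (2024) on polynomial systems. We remove the hypothesis. We know of no earlier coAM bound for the problem, even a conditional one.

Guo et al. (2019) put algebraic dependence over finite fields in AM ∩ coAM by counting attained points and preimages. Such counts detect a difference in dimension, whereas we must separate varieties of equal dimension. They also show that membership of a given point in a parameterized variety is NP-hard and in PSPACE. That upper bound has been improved to the counting hierarchy (Agarwal et al., 2026; Andrews et al., 2026; Balaji et al., 2026).

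Our geometric argument borrows from the theory of rationally connected varieties. Smoothing unions of free rational curves goes back to Kollár et al. (1992) and Graber et al. (2003). Kollár (2000) constructs curves with large monodromy. Kollár and Szabó (2003) find curves over finite fields by counting points on an irreducible family. What we add is a family whose curves have polynomial degree and whose parameter space has singly exponential degree. We use curves of positive genus, and an exchange of generators like the one used for surface groups by Dunfield and Thurston (2006).

The hardness proof adapts the randomizing polynomials of Ishai and Kushilevitz (2000). Polynomial systems were encoded earlier in Gaussian independence statements (Boege, 2021), and in a linear SEM together with a chosen covariance matrix (Dörfler et al., 2024). Here the input consists of graphs alone.

Section 2 collects definitions and standard facts. Section 3 states the results, and Section 4 concludes. The proofs are in Appendix A.

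## 2 PRELIMINARIES

A mixed graph $G=(V,D,B)$ has directed edges $D$, which may form cycles, and bidirected edges $B$. Its model $\mathcal M(G)$ consists of the matrices
$$\Sigma=(I-\Lambda)^{-T}\,\Omega\,(I-\Lambda)^{-1}.$$
Here $\Lambda$ is supported on $D$, the matrix $I-\Lambda$ is invertible, and $\Omega$ is positive definite with off-diagonal support in $B$. Write $\overline{\mathcal M}(G)$ for the complex Zariski closure of the model. Graphs $G,G'$ on the same nodes are *algebraically equivalent* if $\overline{\mathcal M}(G)=\overline{\mathcal M}(G')$.

### 2.1 FACTS FROM ALGEBRAIC GEOMETRY

Varieties are taken over the algebraic closure of the field in question, so an irreducible variety is absolutely irreducible. The degree of a variety is the sum of the degrees of its components. For a polynomial map $F:\mathbb A^n\to\mathbb A^m$, let $X_F$ be the closure of its image. This variety is irreducible. Throughout, $\delta\ge2$ bounds the degree of $F$.

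**(F1)** We have $\deg(V\cap W)\le\deg V\deg W$ and $\deg X_F\le\delta^n$. A variety $V$ is cut out by polynomials of degree at most $\deg V$. Any collection of polynomials of degree at most $\tau$ in $M$ variables defines a variety of degree at most $\tau^M$ (Heintz and Schnorr, 1980; Heintz, 1983).

**(F2)** An affine variety $V$ over $\overline{\mathbb F}_p$ of dimension $r$ and degree $\tau$ has at most $\tau p^r$ points over $\mathbb F_p$. If it is irreducible and defined over $\mathbb F_p$, and $p>2(r+1)\tau^2$, then
$$\bigl|\#V(\mathbb F_p)-p^r\bigr|\le\tau^2p^{r-1/2}+5\tau^{13/3}p^{r-1}$$
(Cafure and Matera, 2006).

**(F3)** In characteristic $p>\delta^n$, the dimension of $X_F$ is the generic rank of the Jacobian of $F$ (Beecken et al., 2013).

### 2.2 NOTIONS FROM COMPLEXITY THEORY

*Image equality* is the problem of deciding whether $X_F=X_{F'}$ over $\mathbb C$. The maps are given by division-free arithmetic circuits with constants $\pm1$, together with a unary bound $\delta$ on their formal degrees.

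A *branching program* is a special circuit. It starts from $1$, and each step adds two earlier values, negates one, or multiplies one by a variable. Explicitly listed integer polynomials have programs of polynomial size, and so do determinants (Mahajan and Vinay, 1997). Starting a program from $f$ in place of $1$ multiplies its outputs by $f$, so products also have small programs.

A problem is in AM if an unbounded prover, Merlin, can convince a randomized polynomial-time verifier, Arthur, of exactly the yes-instances, with bounded error and in a constant number of rounds. The class coAM consists of the complements. No problem in AM ∩ coAM is NP-hard or coNP-hard unless the polynomial hierarchy collapses (Boppana et al., 1987).

We use the *set lower bound protocol* of Goldwasser and Sipser (1986). Let $S\subseteq S'$ be sets of strings of polynomial length. Suppose a constant-round proof system accepts the elements of $S$ and rejects the strings outside $S'$. Then for a given number $K$, there is a constant-round system that accepts if $|S|\ge1.5K$ and rejects if $|S'|\le K$.

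## 3 THEORETICAL RESULTS

### 3.1 CERTIFYING EQUIVALENCE AND INEQUIVALENCE

Since $\mathcal M(G)$ is a cone, we have $\overline{\mathcal M}(G)=X_F$ for
$$F(\Lambda,\Omega)=\operatorname{adj}(I-\Lambda)^T\,\Omega\,\operatorname{adj}(I-\Lambda).\tag{1}$$
This map has a branching program of polynomial size. Algebraic equivalence is therefore a special case of image equality.

**Theorem 1.** *Image equality is in* AM ∩ coAM. *In particular, so is algebraic equivalence of arbitrary mixed graphs.*

The theorem also covers rational maps $(P_1/Q,\dots,P_m/Q)$, by passing to the cone parameterized by $s\cdot(Q,P_1,\dots,P_m)$. So it applies equally to SEMs with explicit latent variables or tied parameters, and to factor analysis models.

The proof works modulo a random prime $p$. Two irreducible varieties of dimension $d$ have about $p^d$ points between them if they coincide, and about $2p^d$ otherwise. To demonstrate the larger count, Merlin needs proofs of membership for nearly all points. As the example in the introduction shows, he cannot just supply a preimage over $\mathbb F_p$. He supplies a curve.

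A *curve certificate* of degree $e$ is a list of polynomials $h,w_1,\dots,w_m\in\mathbb F_p[S,T]$ of degree at most $e$, with $h$ irreducible over $\mathbb F_p$. Write $h_T=\partial h/\partial T$. The certificate describes the set
$$P(h,w)=\Bigl\{\frac{(w_1(s,t),\dots,w_m(s,t))}{h_T(s,t)}\;:\;s,t\in\mathbb F_p,\ h(s,t)=0,\ h_T(s,t)\ne0\Bigr\}.$$

**Theorem 2.** *There is a constant $c$ with the following property. Let $F:\mathbb A^n\to\mathbb A^m$ be a nonconstant polynomial map of degree at most $\delta$ over $\mathbb F_p$. Put $N=n+m+\delta$ and suppose $p\ge2^{N^c}$. Then there is a polynomial $\Delta$ of degree at most $2^{N^c}$, not identically zero on $X_F$, such that every $z\in X_F(\mathbb F_p)$ with $\Delta(z)\ne0$ has a curve certificate of degree $N^c$ satisfying*
$$z\in P(h,w)\qquad\text{and}\qquad\bigl|P(h,w)\cap F(\mathbb F_p^n)\bigr|\ge\sqrt p.$$

Merlin can prove a lower bound on the number of attained points on the curve. For large $p$, Bézout's inequality then forces the whole curve, including $z$, into $X_F$.

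To find the curve, we join pairs of preimages of $z$ by rational curves. Their images are loops through $z$. Logarithmically many loops suffice to connect all sheets of $F$, and their union deforms to a smooth curve with irreducible preimage. The loops may exist only over an extension of exponential degree. The main step shows that, with twice as many loops, the family of deformations does not depend on their choice. The family is then defined over $\mathbb F_p$.

### 3.2 HARDNESS OF EQUIVALENCE AND INCLUSION

Passing from graphs to branching programs in (1) does not make the problem harder.

**Theorem 3.** *From branching programs for $F_0,F_1:\mathbb C^n\to\mathbb C^m$, one can construct in polynomial time acyclic mixed graphs $G_0,G_1$ such that, for $i,j\in\{0,1\}$,*
$$\overline{\mathcal M}(G_i)\subseteq\overline{\mathcal M}(G_j)\iff X_{F_i}\subseteq X_{F_j}.$$
*The two graphs differ only in one endpoint of one bidirected edge.*

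*Tensor isomorphism* asks whether two integer $n\times n\times n$ arrays lie in the same orbit of $\mathrm{GL}_n(\mathbb C)^3$. Many isomorphism problems reduce to it (Grochow and Qiao, 2023), and no efficient algorithm is known.

**Corollary 4.** *Algebraic equivalence and image equality for branching programs reduce to each other in polynomial time. Graph isomorphism and tensor isomorphism reduce to algebraic equivalence of acyclic graphs.*

**Corollary 5.** *Deciding whether $\overline{\mathcal M}(G)\subseteq\overline{\mathcal M}(G')$ is NP-hard for acyclic graphs.*

#### 3.2.1 Consequences for Model Selection

One natural way to compare two graphs is to check, in each direction, that the constraints of one imply those of the other. By Theorem 1 and Corollary 5, a general method for either check solves a strictly harder problem than equivalence, unless the polynomial hierarchy collapses.

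Another way is to extend the known sufficient conditions until they become complete. By Corollary 4, a polynomial-time criterion of this kind would solve tensor isomorphism. This remains true if the criterion only has to recognize whether moving one edge changes the class, which is a basic step of greedy structure search. The graphs in the reduction contain bows, so there is no conflict with the algorithm of van Ommen (2024).

## 4 CONCLUSION

Algebraic equivalence lies between tensor isomorphism and AM ∩ coAM, and it is as hard as comparing any two varieties parameterized by branching programs. Theorem 1 is a structural result and does not supply a practical algorithm. We leave open whether algebraic equivalence reduces to tensor isomorphism, and whether the bow-free case has a graphical characterization.

## SUPPLEMENTARY MATERIAL

## A PROOFS

A quantity is *moderate* if its logarithm is bounded by a fixed polynomial in the input size. In the proof of Theorem 2, the input size is $N$. Such bounds never depend on $p$.

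### Proof of Theorem 1

We assume Theorem 2. Append a new variable as an extra coordinate to both maps, so that neither is constant.

**Reduction modulo a prime.** Let $A_F$ be the integer matrix of the linear map $Q\mapsto Q\circ F$ on polynomials of degree at most $\delta^n$. By (F1), its kernel cuts out $X_F$ in every characteristic. So $X_F=X_{F'}$ exactly when $A_F$, $A_{F'}$, and the matrix obtained by stacking them have equal ranks.

These matrices have moderate size, and their entries have moderately many bits. Choose a nonzero minor of maximal order in each. The three ranks are preserved modulo every prime dividing none of these minors, so only moderately many primes change the answer.

Arthur picks a random prime $p$ with a sufficiently large polynomial number of bits. With high probability it preserves the answer. Let $X,X'$ be the image closures over $\overline{\mathbb F}_p$, and let $\Delta,\Delta'$ come from Theorem 2. Call $z\in X(\mathbb F_p)$ *good* if $\Delta(z)\neq0$, and likewise for $X'$.

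**Membership.** To show that $z\in X$, Merlin sends a curve certificate of degree $e=N^c$ and a pair $(s,t)$ witnessing $z\in P(h,w)$. Arthur checks that $h$ is irreducible over $\mathbb F_p$, which takes polynomial time (Kaltofen, 1987). They then run the set lower bound protocol with $K=e^2\delta^n$ on $P(h,w)\cap F(\mathbb F_p^n)$. Membership in this set has short witnesses.

Every good $z$ is accepted, by Theorem 2. Now suppose $z\notin X$. The plane curve $h=0$ has a smooth $\mathbb F_p$-point, so $h$ is absolutely irreducible. Hence $P(h,w)$ lies on an irreducible variety of dimension at most one and degree at most $e^2$. This variety is not contained in $X$, so it meets $X$ in at most $K$ points, and Arthur rejects.

**Equality.** Arthur picks random $x,x'\in\mathbb F_p^n$. Merlin proves that $F(x)\in X'$ and $F'(x')\in X$.

If $X=X'$, then $\Delta'\circ F$ and $\Delta\circ F'$ are nonzero polynomials of moderate degree. So both points are good with high probability. If, say, $X\not\subseteq X'$, some polynomial $Q$ of moderate degree vanishes on $X'$ and has $Q\circ F\ne0$. Then $F(x)\notin X'$ with high probability.

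**Inequality.** Arthur computes both dimensions from Jacobian ranks at random points, using (F3). He accepts if they differ. Otherwise let $d$ be the common dimension.

If $X=X'$, their union has at most $1.1p^d$ points over $\mathbb F_p$, by (F2). If $X\ne X'$, then $X\cap X'$, $X\cap\{\Delta=0\}$ and $X'\cap\{\Delta'=0\}$ have moderate degree and dimension less than $d$. So the union has at least $1.9p^d$ good points. The set lower bound protocol, combined with the membership protocol, distinguishes these cases.

All the protocols have a constant number of rounds. ∎

### Proof of Theorem 2

Work over $k=\overline{\mathbb F}_p$, and put $X=X_F$ and $d=\dim X\ge1$. We assume that $p$ exceeds finitely many moderate bounds arising below.

**Step 1: a finite étale cover.** By (F3), some $d\times d$ Jacobian minor is nonzero. Substitute values in $\mathbb F_p$ for the other $n-d$ variables, keeping this minor nonzero. This preserves $X$ and can only shrink $F(\mathbb F_p^n)$. So we may assume that $n=d$ and that $\pi=(F_1,\dots,F_d)$ has Jacobian determinant $J\ne0$. In particular, $k(x)$ is finite and separable over $k(\pi)$.

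Write $\bar z=(z_1,\dots,z_d)$. For a polynomial $f(x)$, let $Q_f(\bar z,y)$ be the irreducible relation between $\pi$ and $f$. Also let $R(\bar z,\lambda_0,\dots,\lambda_d)$ be the irreducible equation of the closure of
$$\{(\pi(x),\lambda):\lambda_0+\lambda_1x_1+\dots+\lambda_dx_d=0\}.$$
It is homogeneous in $\lambda$. Denote its coefficients as a form in $\lambda$ by $R_\alpha(\bar z)$. Define $\Delta$ as the product of:

* the leading coefficients in $y$ of $Q_{x_1},\dots,Q_{x_d}$;
* the polynomial $Q_J(\bar z,0)$;
* the polynomials $(\partial_yQ_{F_j})(\bar z,z_j)$ for $j>d$;
* one nonzero $R_\alpha$.

Each factor can be taken over $\mathbb F_p$, is nonzero on $X$, and has moderate degree by (F1).

Put $X^\circ=X\cap\{\Delta\ne0\}$ and $A^\circ=F^{-1}(X^\circ)$. The first item makes $A^\circ\to X^\circ$ finite. The second and third make $A^\circ$ and $X^\circ$ étale over $\mathbb A^d$. Thus $X^\circ$ is smooth, and $A^\circ\to X^\circ$ is finite étale, of degree $D\le\delta^d$.

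Fix $z\in X^\circ(\mathbb F_p)$ and let $\Phi=F^{-1}(z)$. Let $\Gamma$ be the geometric monodromy group of the cover. It acts transitively on $\Phi$. Its orbits on $\Phi\times\Phi$ correspond to the connected components of $A^\circ\times_{X^\circ}A^\circ$.

**Step 2: a smooth target.** Embed $X^\circ$ in the product of $\mathbb P^m$ and the projective space of forms in $\lambda$, using $R(\bar z,\cdot)$ for the second coordinate. Let $\widehat X$ be the normalization of the closure, and let $Y$ be its smooth locus. Both are defined over $\mathbb F_p$ and contain $X^\circ$.

The map $F$ induces a rational map $\varphi:\mathbb P^d\dashrightarrow\widehat X$, defined outside a set of codimension at least two. The form attached to $\varphi(x)$ is divisible by $\sum_{i=0}^d\lambda_ix_i$, since this closed condition holds on $A^\circ$. A nonzero form has finitely many linear factors up to scaling, so $\varphi$ has finite fibres.

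The singular locus of $\widehat X$ has codimension at least two, and hence so does its preimage. We obtain a morphism
$$\varphi:A\to Y,\qquad A^\circ\subseteq A\subseteq\mathbb P^d,\qquad \operatorname{codim}(\mathbb P^d\setminus A)\ge2.$$

**Step 3: rational curves.** For $x,x'\in A^\circ$, possibly equal, and $v,v'\in k^{d+1}$, consider
$$r(s)=(1,x)+sv+s^2v'+s^3(1,x').$$
For general $(v,v')$ this avoids the origin and the cone over $\mathbb P^d\setminus A$. It then defines a map $r:\mathbb P^1\to A$ with $r(0)=x$ and $r(\infty)=x'$. We call $f=\varphi\circ r$ a *petal from $x$ to $x'$*. Petals with given ends form an irreducible family, and have degree at most $3\delta$ in $\mathbb P^m$.

The bundle $r^*T_{\mathbb P^d}$ is a quotient of $\mathcal O(3)^{d+1}$, and $d\varphi$ is invertible at $x$. So every summand of $f^*T_Y$ has degree at least three. In particular,
$$H^1\bigl(\mathbb P^1,f^*T_Y(-[0]-[\infty])\bigr)=0.\tag{2}$$

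We claim that a connected finite étale cover $E\to A^\circ$ has irreducible pullback along a general $r$. We use the fibre-square argument of Jouanolou (1983). Over $s\notin\{0,\infty\}$, the pullbacks form a smooth family of curves $\mathcal E$ over the space $V$ of pairs $(v,v')$. For distinct nonzero $s,s'$, the map $(v,v')\mapsto(r(s),r(s'))$ is an affine automorphism of $k^{2d+2}$. So the dense open part $s\ne s'$ of $\mathcal E\times_V\mathcal E$ is isomorphic to
$$\{(s,s')\in\mathbb G_m^2:s\ne s'\}\times(E\times\mathbb G_m)^2,$$
which is irreducible. An irreducible fibre square forces the generic fibre to be geometrically irreducible. This proves the claim.

For a petal $f$ from $x\in\Phi$ to $x'\in\Phi$, put
$$\widetilde P=\{(s,y)\in\mathbb P^1\times A^\circ:f(s)=F(y)\}.$$
Applying the claim to each component of $A^\circ\times_{X^\circ}A^\circ$ gives the following.

$(*)$ If $f$ is general and $\gamma\in\Gamma$ satisfies $\gamma x=x'$, then for every $y\in\Phi$, the points $(0,y)$ and $(\infty,\gamma y)$ lie on one irreducible component of $\widetilde P$.

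**Step 4: flowers.** Let $\mathcal H$ be the moduli stack of stable maps $f:(C,o)\to(Y,z)$ from connected nodal curves with one marked point, subject to
$$H^1(C,f^*T_Y(-o))=0.\tag{3}$$
It is an algebraic stack defined over $\mathbb F_p$ (Abramovich and Oort, 2001). By (3), it is smooth over the stack of pointed nodal curves (Kollár, 1996, Theorem II.1.7). So its connected components are irreducible, and maps with smooth domain are dense in each.

Let $L$ be a list of $g$ pairs $(x_i,x_i')\in\Phi^2$. A *flower of type $L$* has a centre, which is a tree of rational curves that contains $o$ and is mapped constantly to $z$. For each $i$, a petal from $x_i$ to $x_i'$ is attached to the centre at $0$ and at $\infty$. We require the map to be stable. Its domain has arithmetic genus $g$.

Condition (3) holds on the centre. By (2), it is preserved whenever a petal is attached at its two ends. So flowers belong to $\mathcal H$. Flowers of one type lie in a single component, because both the centres and the petals vary in connected families.

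Call $L$ *transitive* if the group
$$\Gamma_L=\langle\gamma\in\Gamma:\gamma x_i=x_i'\text{ for some }i\rangle$$
is transitive on $\Phi$. There is a transitive list of length $\kappa=\lfloor\log_2D\rfloor+1$. Indeed, start with $(x_1,x_1)$, so that $\Gamma_L$ contains the stabilizer of $x_1$. Adding a pair $(x_1,x')$ with $x'$ outside the current orbit enlarges the group. It therefore at least doubles the orbit.

**Step 5: a component defined over $\mathbb F_p$.** Take a flower with irreducible centre and general petals. Let $i\ne j$, let $\gamma x_i=x_i'$, and let $y$ be an end of petal $j$. We show that replacing $y$ by $\gamma y$ in the type does not change the component of $\mathcal H$.

Let $(s,y')$ run over the component of $\widetilde P_i$ that contains $(0,y)$ and $(\infty,\gamma y)$, given by $(*)$. Replace petal $j$ by any petal with end $y'$ in place of $y$. Attach this end at the point $s$ of petal $i$, and leave the other attachment as it was. The maps agree at the new node, since $f_i(s)=F(y')$. When $s$ is $0$ or $\infty$, stabilization inserts a contracted rational component at the old node.

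This defines a family of stable maps over an irreducible base. Every member satisfies (3), as we see by attaching petal $j$ last. The members over $(0,y)$ and $(\infty,\gamma y)$ are flowers of the old and new types, which proves the assertion.

It follows that if some of the petals form a transitive list, the ends of all the other petals can be changed arbitrarily. Let $L,L'$ be transitive lists of length $\kappa$. Then flowers of the concatenated types
$$(L,L),\qquad(L,L'),\qquad(L',L')$$
lie in the same component $\mathcal H_0$. Thus $\mathcal H_0$ does not depend on $L$. Frobenius permutes $\Phi$ and normalizes $\Gamma$, so it sends transitive lists to transitive lists. Hence $\mathcal H_0$ is stable under Frobenius. Its curves have genus $g=2\kappa\ge2$.

**Step 6: an irreducible cover.** For a map $f:C\to Y$, put $\widetilde C=C\times_YA^\circ$. This is a finite étale cover of $f^{-1}(X^\circ)$.

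For a general flower of type $(L,L)$, the curve $\widetilde C$ is connected. It contains one copy of the centre for each element of $\Phi$, and every component over a petal meets one of these copies. By $(*)$ and transitivity, all the copies are joined.

We deduce that $\widetilde C$ is irreducible for the geometric generic member of $\mathcal H_0$. Specialize that member to such a flower in a family $\mathcal C$ over a discrete valuation ring. Extend the ring so that all geometric components of the generic cover are defined. The surface $\mathcal C$ is normal, since its generic fibre is smooth and its special fibre is reduced. So $\widetilde{\mathcal C}$ is normal, and its irreducible components are disjoint. Each is finite étale over the connected surface $f^{-1}(X^\circ)$, and so meets the special fibre. That fibre is connected, so there is only one component.

**Step 7: explicit equations for the curves.** To obtain embedded curves, we add a factor $\mathbb P^3$. Put $z^+=(z,0)\in X\times\mathbb A^3$. Let $\mathcal N$ parameterize the smooth connected curves $C\subset Y\times\mathbb P^3$ through $z^+$ whose map to $Y$, pointed at $z^+$, lies in $\mathcal H_0$, and whose map to $\mathbb P^3$ has degree $2g+1$. This is an open, Frobenius-stable part of the Hilbert scheme of curves through $z^+$.

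The pointed maps of degree $2g+1$ to $\mathbb P^3$ form an open part of a projective bundle over the relative Picard variety, and a general one is an embedding. So $\mathcal N$ is nonempty and irreducible.

Let $C$ be its generic member. The affine part of $C$ in $\mathbb A^{m+3}$ has degree
$$e\le3\delta g+2g+1,$$
which is polynomial in $N$. Choose linear coordinates $\zeta_1,\dots,\zeta_{m+3}$ over $\mathbb F_p$ such that:

* $\zeta_1$ vanishes neither on the tangent direction at $z^+$ nor at any point at infinity of the affine curve;
* $\zeta_2$ separates $z^+$ from the other points of $C$ with the same value of $\zeta_1$.

Each choice must avoid $O(e)$ proper subspaces, which is possible because $p$ is large.

The function $\zeta_1$ is finite of degree $e$ on the affine curve. Let $h(S,T)$ be the characteristic polynomial of $\zeta_2$ over the polynomial ring in $S=\zeta_1$. Our choices give $h_T(z^+)\ne0$. So $h$ is the minimal polynomial, and is separable and absolutely irreducible. Summing over the $e$ conjugates, put
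$$w_j=\sum_i\zeta_j^{(i)}\prod_{i'\ne i}\bigl(T-\zeta_2^{(i')}\bigr),\qquad j\ge3.$$
All these polynomials have total degree at most $e$, because each $\zeta_j/\zeta_1$ is regular at infinity. In $T$, the polynomial $h$ is monic of degree $e$, and each $w_j$ has degree less than $e$. The conditions
$$h=0,\qquad h_T\ne0,\qquad \zeta_jh_T=w_j\quad(j\ge3)\tag{4}$$
define a neighbourhood of $z^+$ in $C$. Polynomials of this shape are determined by $C$. They form its Kronecker parameterization (Giusti et al., 2001).

Their coefficients define a rational map $\mathcal N\dashrightarrow\mathbb A^M$, with $M$ polynomial in $N$. Let $Z$ be the closure of its image. It is irreducible and defined over $\mathbb F_p$.

**Step 8: $Z$ has moderate degree.** We show that $Z$ is a component of a variety with equations of moderate degree.

Let $\psi$ list the polynomials $z_iu_jR_\alpha$, where $u$ denotes the coordinates on $\mathbb A^3$ and $z_0=u_0=1$. They define a finite map from $\widehat X\times\mathbb P^3$ to a projective space, which embeds $X^\circ\times\mathbb A^3$. Let $\nu$ be a moderate bound on their degrees, and let $e'$ be the common $\psi$-degree of the curves in $\mathcal N$.

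Suppose $h$ is absolutely irreducible and (4) defines a curve in $X\times\mathbb A^3$ through $z^+$. Its closure has $\psi$-degree $\varepsilon\le e^2\nu$. Let $H(\tau)$ be the dimension of the span of the degree-$\tau$ monomials in $\psi$, restricted to this curve. For $\tau\ge\varepsilon$,
$$\varepsilon\tau-\varepsilon^2\le H(\tau)\le\varepsilon\tau+1.$$
The lower bound follows by projecting birationally to a plane curve. The upper bound holds for the sections of any line bundle of degree $\varepsilon\tau$. Fixing $\tau=(e^2\nu)^2+2$, we get
$$H(\tau)\le e'\tau+1\iff\varepsilon\le e'.\tag{5}$$

To restrict a polynomial to the curve, substitute $\zeta_j=w_j/h_T$, clear denominators by a fixed power of $h_T$, and take the remainder modulo the monic polynomial $h$. If the original polynomial has moderate degree, the coefficients of the remainder are polynomials of moderate degree on $\mathbb A^M$. Define $Z'\subseteq\mathbb A^M$ by three requirements:

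* the equalities in (4) hold at $z^+$;
* the equations of $X$ of degree at most $\delta^d$ have zero remainder;
* the remainders of the degree-$\tau$ monomials in $\psi$ span a space of dimension at most $e'\tau+1$.

The last requirement is the vanishing of minors of moderate order. So $Z'$ has moderate degree by (F1), and it contains $Z$.

Suppose $Z$ is not a component of $Z'$. Take a general member $C_0$ of $\mathcal N$, and a curve in $Z'$ that passes through its coefficient vector and is not contained in $Z$. Normalize this curve and localize at a point above that vector, obtaining a discrete valuation ring $\mathcal O$.

Absolute irreducibility of $h$ and the condition $h_T(z^+)\ne0$ are open. So over the generic point, (4) defines a geometrically irreducible curve in $X\times\mathbb A^3$ through $z^+$. Let $\mathcal C$ be its closure in $(\widehat X\times\mathbb P^3)_{\mathcal O}$. This scheme is integral and flat over $\mathcal O$.

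The special fibre of $\mathcal C$ contains $C_0$, because (4) defines a smooth family over $\mathcal O$. By (5), that fibre has $\psi$-degree at most $e'$, which is the degree of $C_0$. It is therefore supported on $C_0$ and generically reduced. Hironaka's lemma says that such a fibre is reduced when its reduction is normal (Hartshorne, 1977, Lemma III.9.12). So the special fibre equals $C_0$ as a scheme.

Since $\mathcal N$ is open in the Hilbert scheme, $\mathcal C$ is a family in $\mathcal N$. It lies in the domain of the coefficient map, because $C_0$ does. By uniqueness of the Kronecker parameterization, the chosen curve in $Z'$ lies in $Z$. This contradiction shows that $Z$ is a component of $Z'$, so its degree is moderate.

**Step 9: counting.** Consider the triples $((h,w),x,u)\in Z\times A^\circ\times\mathbb A^3$ for which $(F(x),u)$ satisfies (4). By Step 6, the geometric generic fibre over $Z$ is an irreducible curve. So exactly one component $I$ of the closure dominates $Z$. It is defined over $\mathbb F_p$ and has dimension $\dim Z+1$. Its degree is moderate, by (F1) and Step 8.

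The reducible polynomials $h$ of the given shape form a closed set. This set is a union of fewer than $e$ images of multiplication maps, so it has moderate degree. Choose a polynomial $\rho(h)$ of moderate degree that vanishes on this set but not on $Z$. Remove from $I$ the zeros of
$$\rho(h)\cdot h_T(z^+)\cdot h_T(F(x),u)\cdot\Delta(F(x)).$$
By (F2), at least $\frac12p^{\dim Z+1}$ points over $\mathbb F_p$ remain, while $Z$ has at most $(\deg Z)p^{\dim Z}$ such points. So some $(h,w)\in Z(\mathbb F_p)$ occurs with at least $p/(2\deg Z)$ pairs $(x,u)$.

For this choice, $h$ is absolutely irreducible, and (4) defines a curve through $z^+$ of degree at most $e^2$. Its projection to $X$ is nonconstant if we also remove, before counting, the coefficient vectors for which that projection is constant. These satisfy linear equations that do not hold on all of $Z$, so the estimate is unaffected.

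Each point of $X$ then accounts for at most $e^2D$ of the pairs $(x,u)$. The projected curve therefore contains $z$ and at least
$$\frac{p}{2e^2D\deg Z}\ge\sqrt p$$
points of $F(\mathbb F_p^n)$, each coming from an $\mathbb F_p$-point of (4). Every original coordinate on $X$ is a linear combination of $Sh_T$, $Th_T$ and the $w_j$, divided by $h_T$. Together with $h$, these numerators form the required certificate. ∎

### Proof of Theorem 3

**Step 1: a linear system.** We use unknowns $g_k$, $k\in K$, each with a *side* $s(k)\in\{0,1\}$. Equation $j\in J$ has a support $I_j\subseteq K$ and a label $\ell(j)$, and reads
$$\sum_{k\in I_j}t_{\ell(j)}^{\,s(k)}\,g_k=0,\qquad t_0=1.\tag{6}$$
Start with an unknown $k_0$ on side 1, normalized to have value 1. One equation with label 0 defines a new unknown, on either side, as minus the sum of one or two distinct earlier unknowns. One equation with label $\ell$ defines a new unknown on side 0 as $-t_\ell$ times an unknown on side 1. These steps simulate a branching program, started from any unknown.

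For $\epsilon\in\{0,1\}$, create a *switch* unknown with value $-1$ on side $\epsilon$, and an unknown with value $1$ on side 0. Add unknowns $\chi$ on side 1 and $\chi'$ on side 0, with the equations
$$\chi+\chi'=0,\qquad t_{n+1}\chi+\chi'+t_{n+1}^{\epsilon}\cdot(-1)+1=0.$$
They force $\chi=\epsilon$. Now compute $F_0+\chi(F_1-F_0)=F_\epsilon$ into new unknowns $k_1,\dots,k_m$. Put $O=\{k_0,\dots,k_m\}$.

Finally, we make all values outside $O$ nonzero. Create from $k_0$ an unknown with value $-t_{n+2}$. Give every other unknown outside $O$, except the switch, a twin on the same side and in the same supports. Set each twin to $t_{n+2}$ by a new equation with label 0. The original value decreases by $t_{n+2}$, and so becomes a nonzero polynomial.

The resulting system $M(t)g=0$ has $|J|=|K|-1$ equations. Over $\mathbb Q(t)$ it has a unique solution $g(t)$ with $g_{k_0}=1$. This solution has $(g_{k_1},\dots,g_{k_m})=F_\epsilon$ and $g_k\ne0$ for $k\notin O$. Only the side of the switch depends on $\epsilon$.

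**Step 2: the graph.** The nodes form two sets. The set $W$ contains $a_0,\dots,a_{n+2},b_0,b_1$, and nodes $c_{ij}$ for $i,j\in J$. The set $U$ contains the following nodes.

| Node of $U$ | Bidirected edges to $W$ |
|---|---|
| $r$ | $a_0$ |
| $k\in K$ | $b_{s(k)}$, and all $c_{ij}$ with $k\in I_j$ |
| $x_{ij}$ | $a_{\ell(j)}$ and $c_{ij}$ |
| $y_i$ | $c_{ij}$ for all $j$ |
| $z_{ij}$ | $c_{ij}$ |

Order $W$, and include all forward directed edges within $W$ and all directed edges from $W$ to $U$. Make the nodes $a_\ell,b_0,b_1$ a bidirected clique. Join all pairs in $U$ by bidirected edges, except the pairs in the next table. For each excepted pair $\{u,v\}$, the table names the negative conditional covariance $-\sigma_{uv\cdot W}$.

| Pair | $r,k$ with $k\in O$ | $x_{ij},z_{ij}$ | $y_i,z_{ij}$ | $x_{ij},k$ with $k\in I_j$ | $y_i,k$ |
|---|---|---|---|---|---|
| Name | $\mu_k$ | $\alpha_{ij}$ | $\beta_{ij}$ | $\gamma_{ijk}$ | $\eta_{ik}$ |

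This defines $G_\epsilon$. Changing $\epsilon$ moves one edge at the switch node between $b_0$ and $b_1$.

**Step 3: the model.** We claim that a positive definite $\Sigma$ lies in $\mathcal M(G_\epsilon)$ exactly when
$$-\sigma_{uv\cdot W}=\omega_u^T\Theta\,\omega_v\quad\text{for all excepted pairs}\tag{7}$$
for some $\omega$ and $\Theta$ of the following form. Each $\omega_u\in\mathbb R^W$ is supported as in the first table. The matrix $\Theta$ is positive definite and block diagonal, with the clique as one block and each $c_{ij}$ as a singleton.

The matrices $(I-\Lambda)^{-T}$ form the group of all block matrices
$$\begin{pmatrix}L&0\\ *&I\end{pmatrix}$$
with $L$ unit lower triangular. Two positive definite matrices are congruent under this group exactly when they have the same Cholesky diagonal on $W$ and the same Schur complement on $U$. So (7) is necessary, with $\Theta=\Omega_{WW}^{-1}$ and $\omega_u=\Omega_{Wu}$.

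Conversely, given (7), define these two blocks of $\Omega$ by the same formulas, and put
$$\Omega_{UU}=\Sigma_{UU\cdot W}+\Omega_{UW}\Theta\,\Omega_{WU}.$$
Then $\Omega$ is positive definite and has the required zeros and Schur complement. Rescaling its rows and columns in $W$ preserves these properties and matches the Cholesky diagonal of $\Sigma$. This proves the claim.

**Step 4: new coordinates.** Define a $J\times K$ matrix by
$$Y_{ik}=\sum_{j:\,k\in I_j}\frac{\beta_{ij}}{\alpha_{ij}}\gamma_{ijk}-\eta_{ik}.$$
Let $Y'$ and $M'$ be $Y$ and $M$ without column $k_0$. Let $\mathcal U$ be the set of complex symmetric matrices on which $\det\Sigma_{WW}$, all $\alpha_{ij}$, all $\mu_k$, and $\det Y'$ are nonzero. On $\mathcal U$, let $\kappa$ solve $Y\kappa=0$ with $\kappa_{k_0}=1$, and put
$$\Pi(\Sigma)=\bigl(\kappa_{k_i}\mu_{k_i}/\mu_{k_0}\bigr)_{i=1}^m.$$

We may successively replace $\Sigma_{UU}$ by its Schur complement, $\eta$ by $Y$, column $k_0$ of $Y$ by $\kappa$, and the $\kappa_{k_i}$ by $\Pi$. Each replacement is invertible on $\mathcal U$. This gives an isomorphism $\mathcal U\cong\mathbb C^m\times\mathcal V$ whose first component is $\Pi$. The remaining coordinates range over an open subset $\mathcal V$ of an affine space. None of this depends on $\epsilon$. We will show that
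$$\overline{\mathcal M}(G_\epsilon)\cap\mathcal U\;\cong\;X_{F_\epsilon}\times\mathcal V.\tag{8}$$
Since $\overline{\mathcal M}(G_\epsilon)$ is irreducible, it is then the closure of this set, and the theorem follows.

**Step 5: the inclusion $\subseteq$ in (8).** Take generic parameters in (7), and set
$$q_k=\Theta_{a_0b_{s(k)}}\omega_{k,b_{s(k)}},\qquad
t_\ell=\frac{\Theta_{a_\ell b_1}\Theta_{a_0b_0}}{\Theta_{a_\ell b_0}\Theta_{a_0b_1}},\qquad
Z_{ij}=\frac{\beta_{ij}}{\alpha_{ij}}\,\omega_{x_{ij},a_{\ell(j)}}\frac{\Theta_{a_{\ell(j)}b_0}}{\Theta_{a_0b_0}}.$$
Since $\beta_{ij}/\alpha_{ij}=\omega_{y_i,c_{ij}}/\omega_{x_{ij},c_{ij}}$, the terms of $\gamma$ and $\eta$ passing through the nodes $c_{ij}$ cancel in $Y$. What remains is
$$Y=Z\,M(t)\operatorname{diag}(q),\qquad\mu_k=\omega_{r,a_0}q_k.\tag{9}$$
Generically, $Z$ and $M'(t)$ are invertible and $\Sigma\in\mathcal U$. Then $\kappa_k=g_k(t)q_{k_0}/q_k$, so $\Pi(\Sigma)=F_\epsilon(t)$. Taking closures proves the inclusion.

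**Step 6: the inclusion $\supseteq$ in (8).** Fix a generic real $t$. Take a real point of $\mathcal V$ with all $\beta_{ij}\ne0$ and with $\kappa_k\ne0$ for $k\notin O$. Require also that the matrix $\Sigma$ determined by this point and by $\Pi=F_\epsilon(t)$ is positive definite. Such points form a nonempty Euclidean open set, because $\Sigma_{WW}$ and the diagonal of the Schur complement are free coordinates. They are therefore Zariski dense in $\mathcal V$.

Put $q_k=\mu_k$ for $k\in O$, and $q_k=g_k(t)\mu_{k_0}/\kappa_k$ otherwise. Then $Y$ and $M(t)\operatorname{diag}(q)$ have the same kernel, so the first equation in (9) holds for some real $Z$.

Choose $\Theta_{a_\ell b_0}=1$, $\Theta_{a_\ell b_1}=t_\ell$ and $\Theta_{c_{ij}c_{ij}}=1$. Make the diagonal on the clique large enough that $\Theta$ is positive definite. Set
$$\omega_{r,a_0}=\omega_{z_{ij},c_{ij}}=1,\qquad \omega_{k,b_{s(k)}}=q_k,$$
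$$\omega_{x_{ij},c_{ij}}=\alpha_{ij},\qquad \omega_{y_i,c_{ij}}=\beta_{ij},\qquad \omega_{x_{ij},a_{\ell(j)}}=Z_{ij}\alpha_{ij}/\beta_{ij}.$$
Since $\alpha_{ij}\ne0$, we can choose each $\omega_{k,c_{ij}}$ to produce the prescribed $\gamma_{ijk}$.

These parameters reproduce $\mu,\alpha,\beta,\gamma$ and, by (9), also $Y$. Hence they reproduce $\eta$, and $\Sigma\in\mathcal M(G_\epsilon)$ by Step 3. The points $F_\epsilon(t)$ are dense in $X_{F_\epsilon}$, which proves (8). ∎

### Proof of Corollary 4

The first statement follows from (1) and Theorem 3.

For a tensor $T$, let $F_T(A,B,C)=(A\otimes B\otimes C)T$. Then $X_{F_T}$ is the closure of the orbit of $T$. An orbit is open and dense in its closure. So two such closures are equal exactly when the orbits are equal.

For a simple undirected graph $H$ on $n$ vertices, let $q_H(t)=\sum_{ij\in E(H)}t_it_j$ and
$$F_H(t)=\Bigl(\sum_it_i,\ \dots,\ \sum_it_i^n,\ q_H(t)\Bigr).$$
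The $t_i$ are integral over the power sums, so the image is closed. Isomorphic graphs have equal images. Conversely, suppose the images for $H$ and $H'$ are equal. Then every $t$ has a permutation $\sigma$ with $q_H(t)=q_{H'}(\sigma t)$. Since $\mathbb C^n$ is irreducible, a single permutation works for all $t$, and it gives an isomorphism. ∎

### Proof of Corollary 5

Given a subset sum instance $a_1,\dots,a_n,b$, take $F_0=0$ and
$$F_1(t)=\Bigl(t_1^2-t_1,\ \dots,\ t_n^2-t_n,\ \sum_ia_it_i-b\Bigr).$$
The map $F_1$ is finite, so its image is closed. The image contains $0$ exactly when the instance is solvable. Theorem 3 turns this into an inclusion between two acyclic graphs' algebraic models. ∎
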